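\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\mgl}{\mathfrak{gl}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
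\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Abelian degenerations of affine vacuum modules and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every integrable vacuum module of an untwisted affine Lie algebra degenerates flatly to the commutative quadratic algebra of a finite symmetric quiver with loops. For the basic representation in types $A$, $D$, $E$ this is a weighted PBW degeneration, and we read off all its relations from the representations of a Dynkin quiver. This includes type $E_8$, where the expected presentation of the unweighted PBW degeneration is known to be false. We deduce bases with difference conditions, positive character formulas, and a construction of the corresponding degenerate affine Grassmannians from loop quiver Grassmannians.
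\end{abstract}

\maketitle

\section*{Introduction}
Let $\g$ be a simple Lie algebra and let $L_k$ be the integrable vacuum module of level $k$ over $\widehat\g$. The PBW filtration turns $L_k$ into a quotient of the polynomial ring on $\g\otimes t^{-1}\bC[t^{-1}]$. Feigin, Finkelberg and Reineke \cite{FFR} used this quotient, for $k=1$, to define degenerate affine Grassmannians. They asked how far the theory of PBW degenerations extends to affine algebras and whether it remains tied to quivers. They treated $\mgl_n$ and $\msl_2$. What stopped them in general was the lack of a description of the graded module.

E.~Feigin \cite{F} conjectured that its relations are generated, under the action of $\g$, by the coefficients of $e_\theta(z)^{k+1}$. This holds for $\msl_2$ (see \cite{MP}, \cite{F}), for $\msp_{2n}$ (see \cite{LS}) and for $\msl_n$ at level one (see \cite{Ka}). However, Song and Zeng \cite{SZ} showed that it fails for the basic representation of type $E_8$. The analogous statement fails for the vertex algebra of every nonzero positive definite even unimodular lattice. One may therefore ask whether $L_k$ has, in general, any abelian degeneration whose relations can be written down.

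We show that it always does. In every type and at every level, $L_k$ has a filtration whose associated graded space is a commutative algebra of the form
\[
A(\ka)=\bC[x_{a,j}]\big/\bigl(\partial_z^s x_a(z)\cdot x_b(z):\ 0\le s<\ka_{ab}\bigr),\qquad x_a(z)=\sum_{j\ge0}x_{a,j}z^j .
\]
Here $\ka$ is the adjacency matrix of a finite symmetric quiver with loops (Theorem \ref{general}). For the basic representation of a simply-laced algebra the result is explicit (Theorem \ref{basic}). The $x_a$ are then a Chevalley basis of $\g$, and the filtration is the PBW filtration in which the basis vectors carry suitable positive weights. Both the weights and $\ka$ are computed from the indecomposable representations of a Dynkin quiver.

The closest earlier results are the following. For $\msl_2$, a model of $L_k$ of this kind with $3k$ generating series appears in \cite{F}. Li and Milas \cite{LM} studied level one principal subspaces using the character identity of a Dynkin quiver; see also \cite{N} for type $D$. Weights given by dimensions of spaces of homomorphisms were introduced for finite-dimensional quantum groups in \cite{FaFR}. The algebras $A(\ka)$ are the commutative cases of Roitman's free vertex algebras \cite{Ro}, and they were attached to quivers in \cite{DFR}. Our proofs use the functional models of Feigin and Stoyanovsky \cite{FS} and the linking move on quivers (see \cite{EKL}, \cite{DFKR}). The main point is that $L_k$ itself, and not only its principal subspace, degenerates to a free vertex algebra, and that finitely many linking moves then make this algebra commutative.

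We do not settle Feigin's conjecture in the types where it is open, such as the orthogonal ones: our filtrations are weighted and are not $\g$-invariant. Also, outside the setting of Theorem \ref{basic} the generators $x_a$ include vectors of degree greater than one. They are produced by a finite algorithm and not by a closed formula.

Section 1 fixes the notation and proves a lemma on Dynkin quivers. Section 2 states the main theorems and develops the method. The basic representation is treated in section 3 and the general case in section 4. Section 5 contains the applications to bases and to degenerate affine Grassmannians.

\section{The setup}
\subsection{Affine Lie algebras and vertex algebras}
Let $\g$ have rank $r$, Cartan subalgebra $\h$, simple roots $\al_1,\dots,\al_r$ and positive roots $\Phi^+$. We fix a Chevalley basis $e_\al,f_\al,h_i$ and write $e_i=e_{\al_i}$, $f_i=f_{\al_i}$. Long roots have squared length $2$. We put $t_i=2/(\al_i,\al_i)$, $\al_i^\vee=t_i\al_i$ and $x[n]=x\otimes t^n$.

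All our vertex algebras are graded, $V=\bigoplus_{m\ge0}V_m$, with $V_0=\bC\vac$ and $\dim V_m<\infty$. We write $u(z)=\sum u_{(n)}z^{-n-1}$ for the field of $u\in V$, $T$ for the translation operator, $V^*$ for the graded dual, and $\ch V=\sum\dim V_m\,q^m$. We refer to \cite{FB} for the basic theory.

For a positive integer $k$ the module $L_k$ is a vertex algebra whose degree one part is $\g$. Put $k_i=t_ik$. We need two consequences of integrability (see \cite[Chapters 11, 12]{K}). First, $e_i(z)^{k_i+1}=0$. Second, if an $\h$-weight $\la$ occurs in degree $m$, then
\begin{equation}\label{par}
(\la,\la)\le 2km .
\end{equation}

\subsection{Weighted PBW filtrations}
Suppose that a vertex algebra $V$ is generated by finitely many homogeneous vectors $x_a$, $a\in B$, of positive degrees. Given real weights $d_a>0$, let $F_s$ be the span of the vectors
\begin{equation}\label{mon}
x_{a_1\,(n_1)}\cdots x_{a_p\,(n_p)}\vac,\qquad n_j\in\bZ,\quad d_{a_1}+\dots+d_{a_p}\le s,
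\end{equation}
and let $F_{<s}=\sum_{s'<s}F_{s'}$. The jumps of this filtration form a discrete set. Each $F_s$ is $T$-stable, and the Borcherds identity gives $(F_s)_{(n)}F_{s'}\subset F_{s+s'}$. Hence $\gr V=\bigoplus_sF_s/F_{<s}$ is a vertex algebra. It is generated by the classes of the $x_a$, and $\ch\gr V=\ch V$. For integer weights, $\bigoplus_{s\in\bZ}F_s\hbar^s$ is a flat family over $\bC[\hbar]$ with general fiber $V$ and special fiber $\gr V$.

If $\gr V$ is commutative, then by induction on $s$ the vectors \eqref{mon} with all $n_j<0$ already span $F_s$. If moreover $V=L_k$ and the $x_a$ form a basis of $\g$, we call $F$ a weighted PBW filtration. The usual PBW filtration is the case $d_a=1$.

\subsection{The algebra of a loop quiver}
Let $\ka=(\ka_{ab})_{a,b\in B}$ be a symmetric integer matrix with even diagonal. We also view it as a bilinear form on $\bR^B$. We call $\ka$ \emph{admissible} if $\ka(n,n)>0$ for all nonzero $n\in\bR_{\ge0}^B$. In this case we have a well defined power series
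\[
\chi_\ka=\sum_{n\in\bZ_{\ge0}^B}\frac{q^{\ka(n,n)/2}}{(q)_n},\qquad (q)_n=\prod_{a\in B}\prod_{j=1}^{n_a}(1-q^j).
\]
Let $\Lambda_n$ be the ring of polynomials in $n_a$ variables of color $a$, for each $a\in B$, which are symmetric in each color. Its Hilbert series is $1/(q)_n$.

Suppose that $\ka$ is admissible and all its entries are non-negative. It is then the adjacency matrix of a symmetric quiver with loops at every vertex.

\begin{dfn}
The algebra $A(\ka)$ is the quotient of $\bC[x_{a,j}:a\in B,\ j\ge0]$ by the coefficients of the series
\[
\partial_z^sx_a(z)\cdot x_b(z),\qquad a,b\in B,\quad 0\le s<\ka_{ab},
\]
where $x_a(z)=\sum_jx_{a,j}z^j$. It is graded by $\deg x_{a,j}=j+\ka_{aa}/2$.
\end{dfn}

The derivation $Tx_{a,j}=(j+1)x_{a,j+1}$ makes $A(\ka)$ a commutative vertex algebra.

\begin{example}\label{gl1}
For $\ka=(2)$ the relations reduce to $x(z)^2=0$. This algebra, denoted by $A(2)$, is the degenerate basic module of $\mgl_1$ from \cite[\S2.2]{FFR}.
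\end{example}

\subsection{Dynkin quivers}
Let $\g$ be simply-laced and let $Q$ be an orientation of its Dynkin diagram. For a positive root $\al=\sum\al^i\al_i$, let $M_\al$ be the indecomposable representation of $Q$ of dimension $\al$. We put
\[
[\al,\be]=\dim\Hom(M_\al,M_\be),\quad [\al,\be]^1=\dim\Ext^1(M_\al,M_\be),\quad
\varphi(\al)=\sum_{\gamma\in\Phi^+}[\gamma,\al].
\]
Recall that $[\al,\al]=1$, $[\al,\al]^1=0$ and
\begin{equation}\label{euler}
(\al,\be)=[\al,\be]+[\be,\al]-[\al,\be]^1-[\be,\al]^1 .
\end{equation}
For $m\in\bZ_{\ge0}^{\Phi^+}$ let $M(m)=\bigoplus M_\al^{\oplus m_\al}$ and put
\[
|m|=\sum m_\al\al,\qquad \varphi(m)=\sum m_\al\varphi(\al),\qquad \ve(m)=\dim\Ext^1(M(m),M(m)).
\]
If $|m|=\nu\in\bZ_{\ge0}^r$, there is a specialization map $\Lambda_\nu\to\Lambda_m$, $P\mapsto P|_m$. For each variable $w$ of color $\al$ and each $i$, it sets $\al^i$ of the variables of color $i$ equal to $w$.

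The identity in the next lemma is known, and so is the cohomological argument (see \cite{Re}, \cite{Ri}). We include the proof because we also need the second statement.

\begin{lem}\label{dynkin}
Let $\nu\in\bZ^r_{\ge0}$.
\begin{enumerate}
\item We have $\dfrac1{(q)_\nu}=\displaystyle\sum_{|m|=\nu}\dfrac{q^{\ve(m)}}{(q)_m}$.
\item Let $|m|=\nu$ and let $P\in\Lambda_\nu$ be homogeneous of degree less than $\ve(m)$. If $P|_{m'}=0$ whenever $|m'|=\nu$ and $\varphi(m')<\varphi(m)$, then $P|_m=0$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $G=\prod GL_{\nu^i}$ acts on the vector space $R$ of representations of dimension $\nu$. There are finitely many orbits $O_m$, one for each $m$ with $|m|=\nu$. The normal space to $O_m$ is $\Ext^1(M(m),M(m))$, and the stabilizer has reductive part $\prod GL_{m_\al}$. Thus $H_G^*(R)=\Lambda_\nu$ and $H^*_G(O_m)=\Lambda_m$, and restriction is the map $P\mapsto P|_m$. The Euler class of the normal bundle is nonzero: since $[\al,\al]^1=0$, the maximal torus of the stabilizer has no zero weight on the normal space.

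If $O_m$ lies in the boundary of $O_{m'}$, then $\varphi(m')<\varphi(m)$. Indeed, the numbers $\dim\Hom(M_\gamma,M)$ are upper semicontinuous in $M$, and together they determine $M$. List the orbits so that $\varphi$ weakly increases. The union $U_j$ of the first $j$ orbits is open, and its last orbit $O_m$ is closed in it. The equivariant cohomology of each orbit is even, so by induction the Gysin sequences break up into
\[
0\to H_G^{*-2\ve(m)}(O_m)\to H_G^*(U_j)\to H_G^*(U_{j-1})\to0 .
\]
This proves (1).

The first map, followed by restriction to $O_m$, is multiplication by the Euler class and so is injective. By induction, a class on $U_j$ which vanishes on every orbit is zero. To prove (2), choose the list so that $O_m$ precedes the other orbits with the same value of $\varphi$. Then $P$ vanishes on $U_{j-1}$. Its cohomological degree is less than $2\ve(m)$, so it vanishes on $U_j$.
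\end{proof}

We will use the $A_2$ case of (1) and the Durfee rectangle identity:
\begin{align}
\frac1{(q)_u(q)_v}&=\sum_{j=0}^{\min(u,v)}\frac{q^{(u-j)(v-j)}}{(q)_{u-j}(q)_{v-j}(q)_j},\label{pent}\\
\frac1{(q)_\infty}&=\sum_{u,v\ge0,\ u-v=l}\frac{q^{uv}}{(q)_u(q)_v}\qquad(l\in\bZ).\label{durfee}
\end{align}

\section{Degeneration to free vertex algebras}
\subsection{Main theorems}
For a Dynkin quiver $Q$ we define a symmetric matrix $\ka_Q$, indexed by the Chevalley basis of $\g$:
\begin{align*}
\ka_Q(e_\al,e_\be)&=\ka_Q(f_\al,f_\be)=[\al,\be]+[\be,\al],\\
\ka_Q(e_\al,f_\be)&=\sum_{i\to j}(\al^i\be^j+\al^j\be^i),\\
\ka_Q(h_i,e_\al)&=\ka_Q(h_i,f_\al)=\al^i,\qquad \ka_Q(h_i,h_j)=2\delta_{ij}.
\end{align*}
The sum runs over the arrows of $Q$. All entries are non-negative and the diagonal entries equal $2$. Let $\mathsf h$ be the Coxeter number. Fix an integer $C>2\mathsf h\max_i\varphi(\al_i)$ and put
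\begin{equation}\label{weights}
d(e_\al)=d(f_\al)=2C\hgt(\al)+\varphi(\al),\qquad d(h_i)=3C .
\end{equation}

\begin{thm}\label{basic}
Let $\g$ be of type $A$, $D$ or $E$. The weights \eqref{weights} define a weighted PBW filtration on the basic representation $L_1$. The assignment $x_{a,j}\mapsto a[-1-j]\vac$, where $a$ runs over the Chevalley basis, gives an isomorphism
\[
A(\ka_Q)\simeq\gr L_1 .
\]
Moreover, $\ch L_1=\chi_{\ka_Q}$.
\end{thm}

\begin{thm}\label{general}
Let $V=L_k$, for any simple $\g$ and any positive integer $k$, or let $V$ be the vertex algebra of a positive definite even lattice. There exist finitely many homogeneous generators $x_a$ of $V$, positive integer weights $d_a$ and an admissible matrix $\ka$ with non-negative entries such that
\[
\gr V\simeq A(\ka),\qquad \ch V=\chi_\ka .
\]
\end{thm}

\begin{example}
For $\msl_2$, Theorem \ref{basic} gives the relations $e(z)^2$, $e(z)h(z)$, $h(z)^2$, $h(z)f(z)$ and $f(z)^2$.

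For $\msl_3$ the matrix $\ka_Q$ takes the values $0$, $1$, $2$ on $9$, $18$, $1$ pairs of distinct basis vectors respectively. There are exactly two triples all of whose pairs have value $0$. Hence the coefficients of $q$, $q^2$, $q^3$ in $\chi_{\ka_Q}$ are $8$, $8+9=17$ and $8+2\cdot9+18+2=46$, as they are in $\ch L_1$.
\end{example}

\subsection{Correlation functions}
In this subsection $\ka$ is admissible and may have negative entries. Let $V$ be generated by vectors $x_a$ of degrees $\ka_{aa}/2$ such that
\begin{equation}\label{loc}
x_a(z)x_b\in z^{\ka_{ab}}V[[z]],\qquad a,b\in B .
\end{equation}
By skew-symmetry, this condition is symmetric in $a$ and $b$. Fix a total order on $B$. For $n\in\bZ_{\ge0}^B$, let $a_1\le\dots\le a_p$ be the list in which each $a$ appears $n_a$ times.

\begin{lem}\label{corr}
For $\xi\in V_m^*$ we have
\begin{equation}\label{cf}
\bra\xi,x_{a_1}(z_1)\cdots x_{a_p}(z_p)\vac\ket=\prod_{i<j}(z_i-z_j)^{\ka_{a_ia_j}}\,P_{\xi,n}(z_1,\dots,z_p),
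\end{equation}
where $P_{\xi,n}\in\Lambda_n$ is homogeneous of degree $m-\ka(n,n)/2$. The map $\xi\mapsto(P_{\xi,n})_n$ embeds $V^*$ into $\bigoplus_n\Lambda_n$. In particular, $\ch V\le\chi_\ka$ coefficientwise.
\end{lem}
\begin{proof}
By \cite[\S4.5]{FB}, the left side is the expansion of a rational function with poles only on the diagonals. This function does not depend on the order of the fields. Its expansion near $z_i=z_j$ is obtained by replacing the two fields with the field of $x_{a_i}(z_i-z_j)x_{a_j}$ at $z_j$. So \eqref{loc} shows that $P_{\xi,n}$ is a polynomial. It is symmetric in each color because $\ka_{aa}$ is even.

The left side is homogeneous of degree $m-\sum_i\ka_{a_ia_i}/2$, which gives the degree of $P_{\xi,n}$. The map is injective because the $x_a$ generate $V$.
\end{proof}

We say that $V$ is \emph{free} if $\ch V=\chi_\ka$; these are the free vertex algebras of \cite{Ro}. The embedding of Lemma \ref{corr} is then bijective. Thus $V=\bigoplus_nV[n]$ and $V[n]^*=\Lambda_n$, where $V[n]$ is spanned by the vectors \eqref{mon} with $n_a$ factors of each color $a$. The lowest degree in $V[n]$ is $\ka(n,n)/2$. The component of this degree is spanned by the vector $v_n$ defined by $\bra\xi,v_n\ket=P_{\xi,n}(0)$.

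\begin{lem}\label{low}
Let $V$ be free and let $n=n^1+\dots+n^l$ with $n^j\in\bZ^B_{\ge0}$. Then
\[
\bra\xi,v_{n^1}(w_1)\cdots v_{n^l}(w_l)\vac\ket=\pm\prod_{i<j}(w_i-w_j)^{\ka(n^i,n^j)}\,\widetilde P(w_1,\dots,w_l),
\]
where $\widetilde P$ is obtained from $P_{\xi,n}$ by setting $n^j_a$ of the variables of color $a$ equal to $w_j$. In particular,
\begin{equation}\label{lowloc}
v_n(z)v_{n'}\in z^{\ka(n,n')}V[[z]].
\end{equation}
\end{lem}
\begin{proof}
By \eqref{cf}, for every $n$ we have
\[
x_{a_1}(u_1)\cdots x_{a_p}(u_p)\vac=\prod_{i<j}(u_i-u_j)^{\ka_{a_ia_j}}\bigl(v_n+O(u)\bigr).
\]
Split the variables in \eqref{cf} into $l$ groups, the $j$-th of which has $n^j_a$ variables of color $a$. Substitute $z_i=w_j+u_i$ in the $j$-th group and expand in the $u_i$. By associativity, this replaces the fields of the $j$-th group with the field at $w_j$ of the vector displayed above, taken for $n^j$. Now cancel the powers of $u_i-u_{i'}$ within each group and put $u=0$.
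\end{proof}

\subsection{Tight systems}
\begin{dfn}
A \emph{tight system} for a vertex algebra $V$ consists of a finite set $B$, vectors $x_a\in V$, weights $d_a>0$ and an admissible matrix $\ka$ such that:
\begin{enumerate}
\item[(T1)] the $x_a$ generate $V$, and $\deg x_a=\ka_{aa}/2$;
\item[(T2)] for $s<\ka_{ab}$, the coefficient of $z^s$ in $x_a(z)x_b$ lies in $F_{<d_a+d_b}$;
\item[(T3)] $\ch V=\chi_\ka$.
\end{enumerate}
\end{dfn}

Condition (T2) says that \eqref{loc} holds in $\gr V$. So it is symmetric in $a$ and $b$, and for a tight system $\gr V$ is free.

\begin{lem}\label{comm}
Suppose that the matrix of a tight system has non-negative entries. Then $\gr V\simeq A(\ka)$. Moreover, the weights can be replaced by positive integers.
\end{lem}
\begin{proof}
By \eqref{loc} the generating fields of $\gr V$ commute, so $\gr V$ is commutative. The same condition gives $T^sx_a\cdot x_b=0$ in $\gr V$ for $s<\ka_{ab}$. Applying $e^{zT}$ we get the defining relations of $A(\ka)$, and hence a surjection $A(\ka)\to\gr V$. Lemma \ref{corr} applies to $A(\ka)$ and gives $\ch A(\ka)\le\chi_\ka=\ch\gr V$. So the surjection is an isomorphism.

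Only finitely many of the coefficients in (T2) are nonzero. Write each of them as a combination of vectors \eqref{mon} of smaller weight. Then (T2) follows from finitely many strict homogeneous linear inequalities on the $d_a$. These have a positive real solution, hence a positive integer one.
\end{proof}

\subsection{Removing the poles}
Consider a tight system with $\ka_{ab}<0$ for some pair $a,b$; note that $a\ne b$. We add a new element $c$ to $B$. Let $x_c$ be the coefficient of $z^{\ka_{ab}}$ in $x_a(z)x_b$, so that
\begin{equation}\label{degc}
\deg x_c=\deg x_a+\deg x_b+\ka_{ab}<\deg x_a+\deg x_b .
\end{equation}
Put $B'=B\sqcup\{c\}$. Let $\pi:\bR^{B'}\to\bR^B$ be the linear map which fixes $B$ and sends $c$ to $a+b$. We define a symmetric form $\ka'$ by
\begin{equation}\label{link}
\ka'(n,n)=\ka(\pi n,\pi n)+2n_an_b .
\end{equation}

\begin{lem}\label{move}
Put $d_c=d_a+d_b-\epsilon$ and keep the other weights. For small $\epsilon>0$ we obtain a tight system with matrix $\ka'$.
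\end{lem}
\begin{proof}
Admissibility is clear from \eqref{link}, and (T1) follows from \eqref{degc}. Summing over the fibers of $\pi$ by means of \eqref{pent}, we get $\chi_{\ka'}=\chi_\ka$. This is (T3).

Let $F$ and $F'$ be the old and the new filtration, so that $F_s\subset F'_s$. Extend the old weights to a linear function $d$ on $\bR^B$. For $y\in B'$ the vector $x_y$ lies in $F_{d(\pi y)}$, and its class in the free algebra $\gr^FV$ is $\pm v_{\pi y}$. Let $y,y'\in B'$ and $s<\ka(\pi y,\pi y')$. By \eqref{lowloc}, the coefficient of $z^s$ in $x_y(z)x_{y'}$ lies in $F_{<d(\pi y)+d(\pi y')}$. The jumps of $F$ are discrete, so for small $\epsilon$ this space is contained in $F'_{<d_y+d_{y'}}$.

This proves (T2) for every pair except $\{a,b\}$, for which $\ka'_{ab}=\ka_{ab}+1$. The one remaining coefficient is $x_c$, and $d_c<d_a+d_b$.
\end{proof}

The move creates new pairs, and some of them may have poles. Nevertheless the process stops.

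\begin{prop}\label{stop}
Starting from a tight system, one can perform the move of Lemma \ref{move} only finitely many times. Hence a vertex algebra with a tight system has one whose matrix is non-negative.
\end{prop}
\begin{proof}
Let $B^0$ and $\ka^0$ be the initial set and matrix, and put $\ell(n)=\sum_{a\in B^0}n_a\deg x_a$. By admissibility and compactness there is $\delta>0$ with $\ka^0(n,n)\ge2\delta\,\ell(n)^2$ on $\bR^{B^0}_{\ge0}$.

Suppose that $B$ and $\ka$ arise after some number of moves, and let $\pi:\bR^B\to\bR^{B^0}$ be the composite projection. For $c\in B$, formula \eqref{link} gives $\ka_{cc}\ge\ka^0(\pi c,\pi c)$, and \eqref{degc} gives $\deg x_c\le\ell(\pi c)$. Therefore
\[
\delta\,\ell(\pi c)^2\le\deg x_c\le\ell(\pi c),
\]
and so $\deg x_c\le1/\delta$. Each $c\in B$ contributes $q^{\deg x_c}$ to $\chi_\ka=\ch V$. Hence $|B|\le\sum_{m\le1/\delta}\dim V_m$. Every move increases $|B|$ by one, which bounds the number of moves.
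\end{proof}

\section{The basic representation in types $A$, $D$, $E$}
In this section $\g$ is simply-laced, with Cartan matrix $(c_{ij})$. By the Frenkel--Kac construction, $L_1$ is the vertex algebra of the root lattice. We first find a small tight system, and then remove all its poles at once using Lemma \ref{dynkin}.

\subsection{The Chevalley generators}
Give $e_i$ and $f_i$ the weight $d^0=2$, and give $h_i$ the weight $d^0=3$. Put
\begin{gather*}
\ka^0(e_i,e_j)=\ka^0(f_i,f_j)=c_{ij},\qquad \ka^0(e_i,f_j)=2\delta_{ij}-c_{ij},\\
\ka^0(h_i,e_j)=\ka^0(h_i,f_j)=\delta_{ij},\qquad \ka^0(h_i,h_j)=2\delta_{ij}.
\end{gather*}

\begin{lem}\label{small}
These data form a tight system for $L_1$.
\end{lem}
\begin{proof}
Condition (T1) is clear. We check (T2) using the lattice vertex operators.

The series $e_i(z)e_j$ and $f_i(z)f_j$ lie in $z^{c_{ij}}L_1[[z]]$, and $e_i(z)f_j$ lies in $z^{-c_{ij}}L_1[[z]]$. This settles these pairs, except for $(e_i,f_i)$. For that pair we have
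\begin{equation}\label{ef}
e_i(z)f_i=z^{-2}\vac+z^{-1}h_i+\tfrac12\bigl(h_i[-1]h_i+Th_i\bigr)+O(z),
\end{equation}
and the polar coefficients have weight at most $3<4$.

The polar part of $h_i(z)e_j$ is $c_{ij}z^{-1}e_j$, and $h_i[-1]e_i=Te_i$. These vectors have weight $2<5$. The same argument works for $f_j$.

The polar part of $h_i(z)h_j$ is $c_{ij}z^{-2}\vac$. For $i=j$ we must also consider the next two coefficients, $h_i[-1]h_i$ and $\frac12T(h_i[-1]h_i)$. By \eqref{ef} we have $h_i[-1]h_i=2e_i[-1]f_i-Th_i$, so both have weight at most $4<6$.

It remains to check admissibility and (T3). Write $n=(a,b,c)$, where $a,b,c\in\bR_{\ge0}^r$ correspond to the $e_i$, $f_i$, $h_i$ respectively. We identify $a$ with $\sum a_i\al_i$ and write $a\cdot b=\sum a_ib_i$. Then
\[
\tfrac12\ka^0(n,n)=\tfrac12(a-b,a-b)+(a+c)\cdot(b+c)+a\cdot b .
\]
This vanishes only for $n=0$. Put $u=a+c$ and $v=b+c$. We sum over $c$ using \eqref{pent}, and then over $u,v$ with fixed $\la=u-v$ using \eqref{durfee}. This gives
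\[
\chi_{\ka^0}=\sum_{u,v}\frac{q^{(u-v,u-v)/2+u\cdot v}}{(q)_u(q)_v}
=\frac1{(q)_\infty^r}\sum_{\la}q^{(\la,\la)/2}=\ch L_1 ,
\]
where $\la$ runs over the root lattice.
\end{proof}

\subsection{All roots}
Let $F^0$ be the filtration of Lemma \ref{small} and let $V^0$ be the associated graded algebra, which is free. Let $B$ be the Chevalley basis. Define a linear map $\pi:\bR^B\to\bR^{3r}$ by
\[
\pi(e_\al)=(\al,0,0),\qquad\pi(f_\al)=(0,\al,0),\qquad\pi(h_i)=(0,0,\al_i).
\]

\begin{lem}\label{class}
Each $y\in B$ lies in $F^0_{d^0(\pi y)}$, and its class in $V^0$ is a nonzero multiple of $v_{\pi y}$.
\end{lem}
\begin{proof}
This is clear for $h_i$. The nonzero vector $v_{(\al,0,0)}$ has degree $(\al,\al)/2=1$. It is the class of a combination of vectors \eqref{mon} of degree one, each having $\al^i$ factors $e_i$ for every $i$. These vectors lie in the root space $\bC e_\al$, which proves the claim for $e_\al$. The case of $f_\al$ is the same.
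\end{proof}

\noindent{\bf Proof of Theorem \ref{basic}.}
By Lemma \ref{comm}, it suffices to show that $B$, the weights \eqref{weights} and $\ka_Q$ form a tight system. Condition (T1) is clear.

By \eqref{euler}, the difference $\ka_Q(y,y')-\ka^0(\pi y,\pi y')$ equals $[\al,\be]^1+[\be,\al]^1$ for the pairs $(e_\al,e_\be)$ and $(f_\al,f_\be)$. It is zero for all other pairs. So if $n\in\bZ^B_{\ge0}$ has components $m$ and $m'$ on the $e_\al$ and the $f_\al$, then
\[
\tfrac12\ka_Q(n,n)=\tfrac12\ka^0(\pi n,\pi n)+\ve(m)+\ve(m').
\]
Applying Lemma \ref{dynkin}(1) twice, we get $\chi_{\ka_Q}=\chi_{\ka^0}=\ch L_1$. This is (T3).

We turn to (T2). Let $F$ be the filtration defined by \eqref{weights}. Fix $y,y'\in B$ and put $\sigma=d^0(\pi y)+d^0(\pi y')$, so that $\sigma\le4\mathsf h$. The space $F^0_{<\sigma}$ is spanned by monomials in the Chevalley generators of $d^0$-weight at most $\sigma-1$. Such a monomial has fewer than $2\mathsf h$ factors, so its $d$-weight is at most
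\[
C(\sigma-1)+2\mathsf h\max_i\varphi(\al_i)<C\sigma\le d(y)+d(y').
\]
Thus $F^0_{<\sigma}\subset F_{<d(y)+d(y')}$, and we may compute $y(z)y'$ in $V^0$. If $\ka_Q(y,y')=\ka^0(\pi y,\pi y')$, then (T2) follows from Lemma \ref{class} and \eqref{lowloc}.

The remaining pairs are $(e_\al,e_\be)$ and $(f_\al,f_\be)$ with $\al\ne\be$. We treat the first; the second is identical. We abbreviate $v_{(\gamma,0,0)}$ to $v_\gamma$. Put $\nu=\al+\be$ and define $m$ by $M(m)=M_\al\oplus M_\be$, so that
\[
\ka_Q(e_\al,e_\be)=(\al,\be)+\ve(m).
\]
Let $W\subset V^0[(\nu,0,0)]$ be spanned by the coefficients of all products
\[
v_{\gamma_1}(w_1)\cdots v_{\gamma_l}(w_l)\vac,\qquad \gamma_j\in\Phi^+,\quad\sum\gamma_j=\nu,\quad\sum\varphi(\gamma_j)<\varphi(m).
\]
The corresponding products of the fields $e_{\gamma_j}$ have $d$-weight $C\sigma+\sum\varphi(\gamma_j)$, which is less than $d(e_\al)+d(e_\be)$. It is therefore enough to show that, for $s<(\al,\be)+\ve(m)$, the coefficient $u_s$ of $z^s$ in $v_\al(z)v_\be$ lies in $W$.

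Let $\xi$ be a functional on $V^0[(\nu,0,0)]$ which is homogeneous of the same degree as $u_s$ and vanishes on $W$. Let $P\in\Lambda_\nu$ be the corresponding polynomial. By Lemma \ref{low}, we have $P|_{m'}=0$ whenever $\varphi(m')<\varphi(m)$, and
\[
\bra\xi,v_\al(z)v_\be\ket=\pm z^{(\al,\be)}\,P|_m(z,0).
\]
The degree of $P$ is $s-(\al,\be)<\ve(m)$. Lemma \ref{dynkin}(2) gives $P|_m=0$, so $\bra\xi,u_s\ket=0$. Hence $u_s\in W$. \qed

\section{Arbitrary type and level}
\subsection{The generators}
Let $\g$ be any simple Lie algebra and let $k\ge1$. Consider the vectors
\[
x_{i,a}=e_i[-1]^a\vac\quad(1\le a\le k_i),\qquad y_i=f_i[-1]^{k_i}\vac
\]
of $L_k$. Their fields are $e_i(z)^a$ and $f_i(z)^{k_i}$. The $x_{i,a}$ are the quasi-particles of \cite{FS}, \cite{G}, and the $y_i$ are extremal vectors. Fix $D>3^{3k}$ and assign the positive weights
\[
d(x_{i,a})=Da-3^a,\qquad d(y_i)=1 .
\]

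Let $B$ be the set of these vectors. We define a linear map $\rho$ from $\bR^B$ to the Hilbert space $\h^*_\bR\otimes L^2(\bR)$ by
\[
\rho(x_{i,a})=\al_i^\vee\otimes1_{[0,a/t_i]},\qquad\rho(y_i)=-\rho(x_{i,k_i}),
\]
where $1_I$ is the indicator function of $I$. The vectors $\rho(x_{i,a})$ are linearly independent, and
\[
(\rho(x_{i,a}),\rho(x_{j,b}))=(\al_i,\al_j)\min(t_ja,t_ib)\in\bZ .
\]
For $n\in\bR^B$, let $u_i$ and $v_i$ be its coordinates at $x_{i,k_i}$ and $y_i$. We put
\begin{equation}\label{kagen}
\ka(n,n)=|\rho(n)|^2+2\sum_iu_iv_i .
\end{equation}
This matrix is admissible. Indeed, if $n\ge0$ and $\ka(n,n)=0$, then $u_i=v_i$, $u_iv_i=0$, and all other coordinates vanish.

We need one external result, the formula for the string functions of $L_k$. It was conjectured by Kuniba, Nakanishi and Suzuki \cite{KNS}, and is proved for all untwisted types in \cite{BKP}, extending \cite{G}. For $\la$ in the root lattice, the $\la$-weight space of $L_k$ has character
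\begin{equation}\label{kns}
\frac{q^{(\la,\la)/2k}}{(q)_\infty^r}\sum_m
\frac{q^{\frac12\sum(\al_i,\al_j)\left(\min(t_ja,t_ib)-ab/k\right)m_{i,a}m_{j,b}}}{(q)_m}.
\end{equation}
The sum is over non-negative integers $m_{i,a}$, $1\le a<k_i$, such that $\la-\sum am_{i,a}\al_i$ lies in $\bigoplus_i\bZ k_i\al_i$.

\subsection{Tightness}
\begin{prop}\label{tightk}
The data above form a tight system for $L_k$.
\end{prop}
\begin{proof}
\emph{Condition} (T1). The degrees of $x_{i,a}$ and $y_i$ are $a$ and $k_i$, which are half the diagonal entries of $\ka$. The operators $e_i[1]$ and $f_i[-1]$ generate a copy of $\msl_2$ for which $\vac$ has highest weight $k_i$. So $e_i[1]^{k_i-1}y_i$ is a nonzero multiple of $f_i$. Since $x_{i,1}=e_i$, our vectors generate $L_k$.

\emph{Condition} (T3). In \eqref{kns}, define $m_{i,k_i}\in\bZ$ by $\la=\sum_{i}\sum_{a\le k_i}am_{i,a}\al_i$. The expression $\min(t_ja,t_ib)-ab/k$ vanishes when $a=k_i$ or $b=k_j$. Hence the total power of $q$ in the numerator is $\frac12|\rho(m)|^2$. Now sum over $\la$, and expand the $i$-th factor $1/(q)_\infty$ by \eqref{durfee} with $l=m_{i,k_i}$. By \eqref{kagen} the result is $\chi_\ka$.

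\emph{Condition} (T2). The modes of a root vector $x$ commute with each other. So for $w\in L_k$ and $p\in\bZ$,
\begin{equation}\label{power}
x[n]w=0\ \text{ for all }n\ge p\quad\Longrightarrow\quad x(z)^aw\in z^{-ap}L_k[[z]].
\end{equation}
There are three kinds of pairs.

(i) \emph{The pair $(x_{i,a},x_{j,b})$ with $i\ne j$.} Put $p=-(\al_i,\al_j^\vee)$. By the Serre relation, $e_i[n]x_{j,b}$ is a linear combination of the vectors
\[
e_j[-1]^{b-s}\,\bigl((\operatorname{ad}e_j)^se_i\bigr)[n-s]\,\vac,\qquad 0\le s\le\min(p,b).
\]
It therefore vanishes for $n\ge p$. By \eqref{power}, the series $x_{i,a}(z)x_{j,b}$ has order at least $a(\al_i,\al_j^\vee)$. By skew-symmetry, it also has order at least $b(\al_j,\al_i^\vee)$. The larger of these two numbers is $\ka(x_{i,a},x_{j,b})$.

(ii) \emph{The pair $(x_{i,a},x_{i,b})$ with $a\ge b$.} The entry of $\ka$ is $2b$. Let $\xi\in L_k^*$ vanish on $F_{<d(x_{i,a})+d(x_{i,b})}$, and consider the symmetric polynomial
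\[
P(z_1,\dots,z_{a+b})=\bra\xi,e_i(z_1)\cdots e_i(z_{a+b})\vac\ket .
\]
It vanishes on the diagonal $z_1=\dots=z_{a+1}$. For $a=k_i$ this holds because $e_i(z)^{k_i+1}=0$. For $a<k_i$ it holds because $3^{a+1}>3^a+3^b$, so that
\[
d(x_{i,a+1})+(b-1)d(x_{i,1})<d(x_{i,a})+d(x_{i,b}).
\]
On this diagonal the derivatives $\partial P/\partial z_j$, $j\le a+1$, are equal and have sum zero, so they vanish too. Hence $P(z,\dots,z,w_1,\dots,w_b)$ is divisible by $\prod_j(z-w_j)^2$. Putting all $w_j=0$, we see that $z^{2b}$ divides $\bra\xi,x_{i,a}(z)x_{i,b}\ket$, as required.

(iii) \emph{Pairs containing $y_i$.} Let $x$ be a root vector for any root $\be$. The vector $x[n]y_i$ has weight $\be-k\al_i^\vee$ and degree $k_i-n$. If it is nonzero, then \eqref{par} gives
\[
k_i-n\ge k_i-(\be,\al_i^\vee)+(\be,\be)/2k,
\]
so $n<(\be,\al_i^\vee)$. By \eqref{power}, the series $x_{j,a}(z)y_i$ has order at least $-a(\al_j,\al_i^\vee)$, and $y_j(z)y_i$ has order at least $k_j(\al_j,\al_i^\vee)$. These numbers are the inner products of the corresponding vectors $\rho(\cdot)$. So they are the entries of $\ka$, except for the pair $(x_{i,k_i},y_i)$, whose entry is larger by one. The extra coefficient for that pair is the coefficient of $z^{-2k_i}$. It has degree zero, so it lies in $\bC\vac=F_0$.
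\end{proof}

\noindent{\bf Proof of Theorem \ref{general}.}
For $L_k$, combine Proposition \ref{tightk}, Proposition \ref{stop} and Lemma \ref{comm}.

For a lattice with basis $\la_1,\dots,\la_r$, take the generators $e^{\la_i}$ and $e^{-\la_i}$, all of weight one. Let $u_i$ and $v_i$ be the corresponding coordinates, and put
\[
\ka(n,n)=\Bigl|\sum_i(u_i-v_i)\la_i\Bigr|^2+2\sum_iu_iv_i .
\]
This matrix is admissible and (T1) holds. Condition (T2) holds because $e^\la(z)e^\mu$ has order $(\la,\mu)$, with leading coefficient in $\bC\vac$ when $\mu=-\la$. Condition (T3) follows from \eqref{durfee}. We conclude as before. \qed

\section{Bases and degenerate affine Grassmannians}
\subsection{Bases}
Let $V$, $x_a$ and $\ka$ be as in Theorem \ref{basic} or Theorem \ref{general}, and fix any total order on $B$.

\begin{cor}\label{basis}
Consider all collections of integers $j_{a,p}$, where $a\in B$, $1\le p\le n_a$ and $n\in\bZ_{\ge0}^B$, such that
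\[
j_{a,1}\ge\sum_{b<a}\ka_{ab}n_b,\qquad j_{a,p+1}\ge j_{a,p}+\ka_{aa}.
\]
The vectors $\prod_{a,p}x_{a\,(-1-j_{a,p})}\vac$, with the factors of each taken in any order, form a basis of $V$.
\end{cor}
\begin{proof}
It suffices to prove this in $\gr V$, which is commutative and free. The dual of $(\gr V)[n]$ is the space of all polynomials \eqref{cf}. Denote their variables by $z_{a,p}$. Pairing with $\prod x_{a,j_{a,p}}$ extracts the coefficient of $\prod z_{a,p}^{j_{a,p}}$.

Order the monomials lexicographically, with $z_{a,p}>z_{b,p'}$ if $a>b$, or if $a=b$ and $p>p'$. In the leading term of the product in \eqref{cf}, the exponent of $z_{a,p}$ is $\sum_{b<a}\ka_{ab}n_b+(p-1)\ka_{aa}$. The leading terms of elements of $\Lambda_n$ are the monomials whose exponents weakly increase with $p$ in each color. So our collections are exactly the leading exponents of the dual space, and the claim follows.
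\end{proof}

For the basic representation of a simply-laced algebra, this is a basis of PBW monomials in the Chevalley basis, with a difference two condition in each of the $\dim\g$ colors.

\subsection{Degenerate affine Grassmannians}
Let $\g$ be simply-laced. By Theorem \ref{basic}, $\gr L_1$ is a cyclic module over the abelian Lie algebra with underlying space $\g\otimes t^{-1}\bC[t^{-1}]$.

The $x_{a,j}$ with $j<N$ generate a finite-dimensional subalgebra of $A(\ka_Q)$. Indeed, a monomial in them with $n_a$ factors of color $a$ has degree at most $N\sum n_a$, while a nonzero one has degree at least $\sum n_a^2$. Following \cite{FFR}, we make the following definition.

\begin{dfn}
The variety $\Gr^a_N(Q)\subset\bP(\gr L_1)$ is the closure of the orbit of $\bC\vac$ under $\exp\bigl(\bigoplus_{j=1}^N\g\otimes t^{-j}\bigr)$. The degenerate affine Grassmannian $\Gr^a(Q)$ is the union of these varieties.
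\end{dfn}

Let $X_N$ be the loop quiver Grassmannian of $N$-dimensional $t$-stable subspaces of $(\bC[t]/t^N)^2$. By \cite[\S2.2, \S3.1]{FFR}, it is the analogous orbit closure in $\bP(A(2))$. Hence $X_N^{\dim\g}$ has a Segre embedding into $\bP\bigl(A(2)^{\otimes\dim\g}\bigr)$. By Lemma \ref{corr}, a linear form on this space is a collection of polynomials in $\Lambda_n$, $n\in\bZ_{\ge0}^B$.

\begin{cor}
\begin{enumerate}
\item $\Gr^a_N(Q)$ is an equivariant projective compactification of $\bG_a^{N\dim\g}$. It also carries an action of $\bigl((\bC[z]/z^N)^\times\bigr)^{\dim\g}$, and in particular of a torus of dimension $\dim\g$.
\item $\Gr_N^a(Q)$ is the birational image of $X_N^{\dim\g}$ under the linear system of those collections whose members are divisible by
\[
\prod_{a<b}\ \prod_{p,p'}(z_{a,p}-z_{b,p'})^{\ka_Q(a,b)}.
\]
\end{enumerate}
\end{cor}
\begin{proof}
The algebra $A(\ka_Q)$ is graded by polynomial degree and has no linear relations. So $\xi$ is recovered as the linear term of $\exp(\xi)\vac$, and the orbit is free. For $g_a\in\bC[[z]]^\times$, the substitutions $x_a(z)\mapsto g_a(z)x_a(z)$ preserve the defining ideal and the span of the $x_{a,j}$ with $j<N$. This proves (1).

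The surjection $A(2)^{\otimes\dim\g}\to A(\ka_Q)$ maps the open orbit in $X_N^{\dim\g}$ isomorphically onto the open orbit in $\Gr^a_N(Q)$. Since $A(\ka_Q)$ is free, formula \eqref{cf} identifies the image of the dual map with the linear system in (2).
\end{proof}

\begin{rem}
The weights \eqref{weights} also define a PBW degeneration of $L_k$ for $k>1$. It differs from the degeneration of Theorem \ref{general}, and we do not determine its relations. In particular, we do not claim that the orbit closure $\Gr^a(Q)$ is a flat degeneration of the affine Grassmannian.
\end{rem}

\end{document}
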